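# Recognizing Metric Hypergraphs and Families of Metric Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three points of a metric space are *collinear* if one of the triangle inequalities on them is tight. A 3-uniform hypergraph is *metric* if its hyperedges are exactly the collinear triples of some metric on its vertex set. Beaudou et al. (Combinatorica 33 (2013)) left open whether metric hypergraphs can be recognized in polynomial time. Chvátal later posed this as a problem, along with the analogous problem for the family of lines of a metric space. We show that both problems are NP-complete, even for hypergraphs of bounded degree and metrics with distances in $\{2,3,4\}$. We also determine their exponential complexity. Metric hypergraphs on $n$ vertices can be recognized in $2^{O(n^2)}$ time and families of lines in $2^{O(n^2\log n)}$ time. Under the Exponential Time Hypothesis, neither problem can be solved in $2^{O(n^{2-\varepsilon})}$ time for any $\varepsilon>0$. For pseudometric hypergraphs, we obtain the tight bound $2^{\Theta(n^2)}$.

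## 1 Introduction

In a metric space $(V,d)$, a point $v$ lies *between* two other points $u$ and $w$ if $d(u,v)+d(v,w)=d(u,w)$. The three points are then called *collinear*. The collinear triples form a 3-uniform hypergraph on $V$, and the hypergraphs that arise in this way are called *metric*. The *line* through two points consists of these points and all points collinear with them. These notions are the setting of the conjecture of Chen and Chvátal [6] that a metric space on $n\ge2$ points has at least $n$ lines or a line containing all points.

It is easy to compute the collinear triples and the lines of a given metric. The converse task is less clear. If we are told which point of each collinear triple lies in the middle, then linear programming decides whether a suitable metric exists [7]. The hypergraph, however, does not record the middle points. The family of lines does not even record which pair generates which line.

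Beaudou et al. [2, Section 3] left open whether metric hypergraphs can be recognized in polynomial time. The question appears as Problem 25 in Chvátal's survey [8] and as Problem 1 in the work of Szabó [18]. Problem 27 of the survey asks how difficult it is to recognize the families of lines of metric spaces.

We settle both problems by showing that they are NP-complete. The same holds for *pseudometric* hypergraphs, where the metric is replaced by an abstract betweenness relation. In particular, unless NP = coNP, none of the three classes has a characterization that gives short, efficiently checkable certificates of non-membership.

On the algorithmic side, trying all middle points takes $2^{\Theta(n^3)}$ time on dense hypergraphs. We show that a hypergraph arises from only $2^{O(n^2)}$ betweenness relations, and that these can be listed in $2^{O(n^2)}$ time. Under the Exponential Time Hypothesis (ETH), the exponent 2 is optimal for all three problems. Table 1 summarizes the results.

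**Table 1.** Overview of the results. Here $n$ is the number of points and $\varepsilon>0$ is arbitrary.

| Object to recognize | Complexity | Running time | Excluded under ETH |
|---|---|---|---|
| metric hypergraph | NP-complete (Thm. 10) | $2^{O(n^2)}$ (Thm. 5) | $2^{O(n^{2-\varepsilon})}$ (Thm. 15) |
| pseudometric hypergraph | NP-complete (Thm. 10) | $2^{O(n^2)}$ (Thm. 5) | $2^{o(n^2)}$ (Thm. 12) |
| family of metric lines | NP-complete (Thm. 10) | $2^{O(n^2\log n)}$ (Thm. 5) | $2^{O(n^{2-\varepsilon})}$ (Thm. 15) |

**Related work.** Earlier work on metric hypergraphs concentrates on obstructions and on special classes. Beaudou et al. [2] gave three minimal non-metric hypergraphs and noted that a finite list of such obstructions would yield a polynomial-time algorithm. Chvátal and Kantor [9] then constructed infinitely many. This rules out one approach to recognition, but gives no complexity lower bound. Szabó [18] studied betweenness structures with few non-collinear triples. The Fano plane is pseudometric but not metric [8], so the two classes of hypergraphs differ.

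If only two distinct nonzero distances are allowed, then a nonempty metric hypergraph consists of the induced three-vertex paths of a graph. Hayward [12] showed that such hypergraphs can be recognized in polynomial time. Our reduction shows that three distances suffice for hardness.

Our proofs use several classical ideas. The algorithm groups edges into classes whose directions force each other, in the manner of Gallai's implication classes [11]. The lower bounds pack a sparse instance into few vertices. Cygan et al. [10] used a packing of this general kind for graph homomorphism, and Kowalik and Socała [14] obtained an exponent quadratic in $n$ for list edge coloring of multigraphs. Our packing must not create new triangles. To achieve this, we combine Beneš routing [4] with Behrend's spheres [3], used as in the construction of Ruzsa and Szemerédi [16]. We prove the versions of these tools that we need.

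**Organization of the paper.** Section 2 defines the problems. Section 3 shows membership in NP and gives the exponential algorithms. In Section 4, we study the triangles of $K_4$-free graphs, for which the three problems turn out to coincide. Section 5 proves NP-hardness, and Section 6 proves the running time lower bounds.

## 2 Preliminaries

We write $[k]$ for $\{1,\dots,k\}$. Graphs are finite and simple. All hypergraphs are 3-uniform, and we identify a hypergraph on a given vertex set with its set of triples. Four vertices form a *complete quadruple* if all four triples on them belong to the hypergraph. For a graph $G$, we denote by $T(G)$ the hypergraph on $V(G)$ formed by the triangles of $G$.

A *betweenness* on $V$ (a *pseudometric betweenness* in [2, 8]) is a ternary relation $B$, written $[uvw]$, with the following properties.

- **(B0)** If $[uvw]$, then $u,v,w$ are distinct.
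- **(B1)** If $[uvw]$, then $[wvu]$.
- **(B2)** If $[uvw]$, then not $[uwv]$.
- **(B3)** If $[uvw]$ and $[uwx]$, then $[uvx]$ and $[vwx]$.

If $[uvw]$ holds, we call $v$ the *middle* of $\{u,v,w\}$. By (B1) and (B2), a triple has at most one middle. The triples that have a middle form the hypergraph $H(B)$, and a hypergraph of this form is *pseudometric*.

Every metric $d$ defines a betweenness: $[uvw]$ holds if the three points are distinct and $d(u,v)+d(v,w)=d(u,w)$. A hypergraph is *metric* if it equals $H(B)$ for a betweenness $B$ of this kind.

For distinct vertices $u,v$ of a hypergraph $H$, the *line generated by $u$ and $v$* is
$$L_H(u,v)=\{u,v\}\cup\{w : \{u,v,w\}\in H\}.$$
We denote the set of all lines by $\mathcal L(H)$. We consider the following problems, always with $n=|V|$.

> **Metric Hypergraph Recognition (MHR)**
> **Input:** A hypergraph $H$ on $V$.
> **Question:** Is $H$ metric?

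> **Pseudometric Hypergraph Recognition (PHR)**
> **Input:** A hypergraph $H$ on $V$.
> **Question:** Is $H$ pseudometric?

> **Metric Line Recognition (MLR)**
> **Input:** A family $\mathcal F$ of subsets of $V$.
> **Question:** Is $\mathcal F=\mathcal L(H)$ for some metric hypergraph $H$ on $V$?

**The source problem.** Our reductions start from the following NP-complete problem [17].

> **Positive 1-in-3-SAT**
> **Input:** A formula $\Phi$ with $m$ clauses, each consisting of three distinct unnegated variables.
> **Question:** Is there an assignment that makes exactly one variable of each clause true?

We call $\Phi$ *satisfiable* if the answer is yes. Unless the ETH fails, 3-SAT cannot be solved in time subexponential in the number of variables plus clauses [13]. Hence Positive 1-in-3-SAT cannot be solved in $2^{o(m)}$ time, by the following standard linear-size reduction.

Write $R$ for a 1-in-3 clause. The clauses $R(f,p,q)$, $R(f,q,r)$, $R(f,r,p)$ force $p$ to be false. Then $R(x,\bar x,p)$ provides a negation $\bar x$ of each variable $x$. Finally, $l_1\lor l_2\lor l_3$ is replaced by $R(\bar l_1,a,b)$, $R(b,l_2,c)$, $R(c,e,\bar l_3)$ with fresh variables $a,b,c,e$.

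## 3 Membership in NP and an Exponential Algorithm

We first recall that metric betweennesses are easy to recognize.

**Lemma 1** (Chvátal [7]). *One can decide in polynomial time whether a given betweenness is defined by a metric.*

*Proof.* Introduce a variable $d(u,v)=d(v,u)\ge1$ for each pair. For distinct $u,v,w$, require $d(u,v)+d(v,w)=d(u,w)$ if $[uvw]$ holds. Otherwise, require $d(u,v)+d(v,w)\ge d(u,w)+1$. Each solution of this linear program is a suitable metric. Conversely, each suitable metric becomes a solution after scaling. ∎

A betweenness has polynomial size and can serve as a certificate. This gives the following.

**Corollary 2.** *MHR, PHR, and MLR are in NP.*

We now bound the number of betweennesses with a given hypergraph. Let $B$ be a betweenness and let $H=H(B)$. Call a pair $xz$ *primitive* if there is no $v$ with $[xvz]$, and let $P$ be the graph of primitive pairs.

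For $y\in V$, let $P_y$ be the graph on $V\setminus\{y\}$ whose edges are the primitive pairs $xz$ with $\{x,z,y\}\in H$. For such an edge, $y$ is not the middle of the triple. Thus exactly one of $[xzy]$ and $[zxy]$ holds. We direct the edge from $x$ to $z$ in the first case and from $z$ to $x$ in the second. The resulting orientation is denoted by $\vec P_y$.

**Lemma 3.** *For distinct $x,z,y$, we have $[xzy]$ if and only if $\vec P_y$ contains a directed path from $x$ to $z$.*

*Proof.* Write $x\succ z$ if $[xzy]$. If $x\succ v\succ z$, then $[yzv]$ and $[yvx]$ hold by (B1), so $[yzx]$ holds by (B3). Hence $\succ$ is a strict partial order, and it contains all arcs of $\vec P_y$.

It remains to show that each cover relation $x\succ z$ is an arc. If $xz$ is not primitive, then $[xvz]$ holds for some $v$. Together with $[xzy]$, (B3) gives $[xvy]$ and $[vzy]$. Thus $x\succ v\succ z$, a contradiction. ∎

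So $B$ is determined by the $n$ orientations $\vec P_y$. The undirected graph $P_y$ depends only on $H$ and $P$. It may have quadratically many edges, but we show next that only linearly many bits are needed to orient it.

**Lemma 4.** *Given $H$, a graph $P$ on $V$, and $y\in V$, one can compute in $2^n\cdot n^{O(1)}$ time a list of at most $2^{n-1}$ orientations of $P_y$ with the following property. For every betweenness with hypergraph $H$ and primitive pairs $P$, the list contains $\vec P_y$.*

*Proof.* Call two distinct edges $xz$ and $xz'$ of $P_y$ *linked* if $\{z,z',y\}\notin H$. Call the connected components of this relation on the edges *classes*. They can be computed from $H$, $P$, and $y$. Consider any betweenness with hypergraph $H$ and primitive pairs $P$.

**Claim 4.1.** *Linked edges $xz$ and $xz'$ either both enter $x$ or both leave $x$.*

Otherwise, they form a directed path between $z$ and $z'$. Lemma 3 then gives $\{z,z',y\}\in H$, a contradiction.

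**Claim 4.2.** *Any two edges that enter the same vertex are linked.*

Let $xz$ and $xz'$ enter $x$, so that $[zxy]$ and $[z'xy]$ hold. Suppose that $\{z,z',y\}\in H$.

- If $z$ is the middle, then $[yxz]$ and $[yzz']$ give $[xzz']$. This is impossible because $xz'$ is primitive.
- The case where $z'$ is the middle is symmetric.
- If $y$ is the middle, then $[zxy]$ and $[zyz']$ give $[xyz']$. This contradicts $[z'xy]$.

This proves the claim.

Choose one edge from each class. By Claim 4.2, the chosen edges have distinct heads, so there are at most $n-1$ classes. By Claim 4.1, the directions of the chosen edges determine all other directions.

The algorithm therefore returns the empty list if there are more than $n-1$ classes. Otherwise, it tries both directions for one edge of each class, propagates them by Claim 4.1, and keeps the consistent outcomes. ∎

**Theorem 5.** *A hypergraph on $n$ vertices is the hypergraph of at most $2^{3n(n-1)/2}$ betweennesses, and these can be listed in $2^{O(n^2)}$ time. Consequently, MHR and PHR can be solved in $2^{O(n^2)}$ time, and MLR can be solved in $2^{O(n^2\log n)}$ time.*

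*Proof.* Iterate over all $2^{n(n-1)/2}$ graphs $P$. For each of them, iterate over the at most $2^{n(n-1)}$ ways of choosing, for every $y$, one orientation from the list of Lemma 4. Each choice defines a ternary relation through Lemma 3. Keep this relation if it is a betweenness with hypergraph $H$. By the two lemmas, every such betweenness is found. This solves PHR, and applying Lemma 1 to each betweenness solves MHR.

For MLR, reject if $|\mathcal F|>\binom n2$. Otherwise, there are $2^{O(n^2\log n)}$ ways to assign to each pair $uv$ a set $F_{uv}\in\mathcal F$. For each assignment, let $H$ consist of the triples $\{u,v,w\}$ with $w\in F_{uv}\setminus\{u,v\}$. Test whether $\mathcal L(H)=\mathcal F$ and whether $H$ is metric. Every hypergraph with family of lines $\mathcal F$ occurs among those tested. ∎

## 4 Triangles of $K_4$-Free Graphs

In this section, we identify instances on which all three problems reduce to one combinatorial question. A *selection* of a hypergraph $H$ is a set $X$ of pairs such that each triple of $H$ contains exactly one pair of $X$.

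By (B3), a pair that is the long side of one collinear triple and a short side of another produces a complete quadruple. If there are no complete quadruples, each pair must therefore play the same role in all of its triples.

**Lemma 6.** *A hypergraph $H$ without complete quadruples is pseudometric if and only if it has a selection.*

*Proof.* $(\Rightarrow)$ Let $H=H(B)$, and let $X$ be the set of pairs that are not primitive. Consider a triple of $H$, say with $[uwx]$. It contains the pair $ux\in X$. Suppose that it contains a second pair of $X$. By symmetry, we may assume that this pair is $uw$.

Then $[uvw]$ holds for some $v$. We have $v\ne x$, because a triple has only one middle. Now (B3) gives $[uvx]$ and $[vwx]$. Hence $\{u,v,w,x\}$ is a complete quadruple, a contradiction.

$(\Leftarrow)$ Let $X$ be a selection. Define $[uvw]$ to hold if $\{u,v,w\}\in H$ and $uw\in X$. Properties (B0), (B1), and (B2) are immediate, and the hypergraph of this relation is $H$. The premise of (B3) never holds, since it would put both $uw$ and $ux$ in $X$ for a triple $\{u,w,x\}\in H$. ∎

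Next, we show that the family of lines loses no information on our instances.

**Lemma 7.** *Let $G$ be a $K_4$-free graph, and let $H$ be a hypergraph on $V(G)$ with $\mathcal L(H)=\mathcal L(T(G))$. Then $H=T(G)$.*

*Proof.* If $u$ and $v$ are non-adjacent in $G$, then $\{u,v\}$ is a line of $T(G)$ and hence of $H$. Only the pair $uv$ can generate this line, so no triple of $H$ contains $uv$. Thus $H\subseteq T(G)$.

Now let $\{u,v,w\}$ be a triangle of $G$, and let $Z=L_{T(G)}(u,v)$. Then $Z=L_H(a,b)$ for some $a,b\in Z$. If $|Z|=3$, this means that $\{u,v,w\}\in H$.

Suppose that $|Z|\ge4$. Since $H\subseteq T(G)$, each of $a$ and $b$ is adjacent to all other vertices of $Z$. Since $G$ is $K_4$-free, $Z\setminus\{u,v\}$ is an independent set. It has at least two vertices, so it contains neither $a$ nor $b$. Hence $\{a,b\}=\{u,v\}$, and again $\{u,v,w\}\in H$. ∎

**Proposition 8.** *For a $K_4$-free graph $G$, the following are equivalent.*

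1. *$T(G)$ has a selection.*
2. *$T(G)$ is the hypergraph of a metric whose nonzero distances lie in $\{2,3,4\}$.*
3. *$T(G)$ is metric.*
4. *$\mathcal L(T(G))$ is the family of lines of a metric hypergraph.*
5. *$T(G)$ is pseudometric.*

*Proof.* Let $X$ be a selection of $T(G)$. We may assume that $X\subseteq E(G)$. For distinct $u,v$, define
$$d(u,v)=\begin{cases}4&\text{if } uv\in X,\\ 2&\text{if } uv\in E(G)\setminus X,\\ 3&\text{if } uv\notin E(G).\end{cases}$$
All these values lie between 2 and 4, so $d$ is a metric. A triple is collinear exactly if its distances are $2,2,4$. Such a triple is a triangle of $G$. Conversely, every triangle has these distances because $X$ is a selection. Thus (1) implies (2).

Clearly, (2) implies (3), and (3) implies (4). By Lemma 7, (4) implies (5). Finally, $T(G)$ has no complete quadruple, so (5) implies (1) by Lemma 6. ∎

## 5 Hardness of Recognition

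A selection makes exactly one edge of each triangle true, so a triangle can represent a 1-in-3 clause. We also need a way to copy a truth value from one edge to another.

**The equality gadget.** Let $u,a,v$ be a path with $u$ and $v$ non-adjacent. To *attach a gadget* to this path, set $c_0=a$ and add four *private* vertices $c_1,\dots,c_4$. Add the edges of the cycle $c_0c_1c_2c_3c_4c_0$, and join every private vertex to both $u$ and $v$. The result is a pentagonal bipyramid. Its ten triangles are $\{u,c_i,c_{i+1}\}$ and $\{v,c_i,c_{i+1}\}$, with indices modulo 5. We call $a$ the *center* of the gadget.

**Lemma 9.** *Every selection of the ten triangles contains both or neither of $ua$ and $va$. Both cases occur.*

*Proof.* Let $\xi$ be the indicator function of a selection, and put $\delta_i=\xi(uc_i)-\xi(vc_i)$. The two triangles on $c_ic_{i+1}$ give
$$\xi(uc_i)+\xi(uc_{i+1})=1-\xi(c_ic_{i+1})=\xi(vc_i)+\xi(vc_{i+1}).$$
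Hence $\delta_{i+1}=-\delta_i$ for all $i$. The cycle has odd length, so $\delta_0=0$.

The five cycle edges form a selection that contains neither $ua$ nor $va$. The set $\{ua,va,c_1c_2,c_2c_3,c_3c_4\}$ is a selection that contains both. ∎

**Theorem 10.** *MHR, PHR, and MLR are NP-complete. Hardness holds for the instances $T(G)$ and $\mathcal L(T(G))$, where $G$ is $K_4$-free and has maximum degree at most 30. All yes-instances of this form are realized by metrics with nonzero distances in $\{2,3,4\}$.*

*Proof.* Membership in NP is Corollary 2. For hardness, let $\Phi$ be an instance of Positive 1-in-3-SAT with $m$ clauses. We construct a graph $G(\Phi,\ell)$ for any integer $\ell\ge2$. Here $\ell=2$ suffices, and larger values are used in Section 6.

Start with one triangle per clause, all vertex-disjoint. The three edges of a clause triangle represent the three variable occurrences in the clause.

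For each variable, list the edges that represent its occurrences in an arbitrary order. For any two consecutive edges $yy'$ and $zz'$ in this list, add $\ell$ new vertices $w_1,\dots,w_\ell$ and the edges needed to form the path
$$y,\;y',\;w_1,\dots,w_\ell,\;z,\;z'.$$
We call this path a *wire* from the clause of $yy'$ to the clause of $zz'$. The graph built so far is the *skeleton*.

Finally, attach a gadget to every three consecutive vertices $u,a,v$ of every wire. This is allowed: since $\ell\ge2$, one of $u$ and $v$ is a vertex $w_t$, whose only skeleton neighbors are its two neighbors on the wire. Attaching gadgets adds no edge between skeleton vertices. This completes the construction of $G=G(\Phi,\ell)$, which has $O(\ell m)$ vertices.

**Claim 10.1.** *The triangles of $G$ are exactly the clause triangles and the triangles of the gadgets. Moreover, $G$ is $K_4$-free and has maximum degree at most 30.*

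The neighborhood of a private vertex lies in its gadget and induces a 4-cycle. Hence a private vertex lies in no $K_4$, and it lies only in triangles of its own gadget. The two skeleton neighbors of a vertex $w_t$ are non-adjacent. Thus the only triangles of the skeleton are the disjoint clause triangles, and the skeleton contains no $K_4$ either.

Private vertices have degree 4, and each $w_t$ has degree $2+4+2+4=12$. A vertex of a clause triangle lies on two clause edges, and each of these lies on at most two wires. Each such wire, together with its gadgets, contributes at most $1+2+4=7$ further neighbors. So the degree is at most $2+4\cdot7=30$.

**Claim 10.2.** *$\Phi$ is satisfiable if and only if $T(G)$ has a selection.*

$(\Leftarrow)$ Let $X$ be a selection. By Lemma 9, either all or none of the edges of a wire lie in $X$. Hence either all or none of the occurrence edges of a variable lie in $X$. Make the variable true in the first case. Each clause triangle has exactly one edge in $X$, so this assignment satisfies $\Phi$.

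$(\Rightarrow)$ Given a satisfying assignment, select the occurrence edges and wire edges of all true variables, and no other skeleton edges. Each clause triangle then has exactly one selected edge. In each gadget, both or neither of the two skeleton edges are selected. By Lemma 9, this choice extends to a selection of the gadget.

Every edge outside the skeleton belongs to only one gadget, so these extensions are independent. By Claim 10.1, there are no other triangles to consider. This proves the claim.

The theorem now follows from the two claims and Proposition 8. ∎

The reduction also yields a gap. It is NP-hard to distinguish hypergraphs realized by distances in $\{2,3,4\}$ from hypergraphs that are not even pseudometric.

## 6 Running Time Lower Bounds

The graph $G(\Phi,2)$ has $O(m)$ vertices, so it excludes only $2^{o(n)}$ time. Its truth values, however, are stored on edges. We now identify vertices until only about $\sqrt m$ remain, while keeping all edges distinct.

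A map $\varphi$ on $V(G)$ is *harmonious* if adjacent vertices receive distinct values and distinct edges receive distinct unordered pairs of values. Let $\varphi(G)$ be the graph formed by the images of the vertices and edges. Let $\varphi(T(G))$ be the hypergraph on the same vertex set formed by the images of the triangles.

The graph $\varphi(G)$ may contain triangles that are not in $\varphi(T(G))$. We call a harmonious map *faithful* if this does not happen, that is, if $T(\varphi(G))=\varphi(T(G))$.

**Lemma 11.** *Let $G$ be $K_4$-free and let $\varphi$ be harmonious. Then $\varphi(T(G))$ has no complete quadruple, and it has a selection if and only if $T(G)$ has one. If $\varphi$ is faithful, then $\varphi(G)$ is $K_4$-free.*

*Proof.* The map $\varphi$ induces a bijection between the edges of $G$ and those of $\varphi(G)$. It sends the three edges of each triangle to the three pairs of its image. Hence it transfers selections in both directions.

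Suppose that $\{a,b,c,e\}$ is a complete quadruple of $\varphi(T(G))$. Triangles mapped to $\{a,b,c\}$ and $\{a,b,e\}$ both contain the unique edge mapped to $ab$. We can therefore write them as $\{a',b',c'\}$ and $\{a',b',e'\}$, where $\varphi$ removes the primes. A triangle mapped to $\{a,c,e\}$ must contain the edges $a'c'$ and $a'e'$. Thus $c'e'$ is an edge, and $G$ contains a $K_4$, a contradiction.

If $\varphi$ is faithful, a $K_4$ in $\varphi(G)$ would be a complete quadruple of $\varphi(T(G))$. ∎

### 6.1 Pseudometric hypergraphs

For PHR, new triangles do no harm, because Lemma 6 applies to every hypergraph without complete quadruples. We only need the known fact that bounded-degree graphs have harmonious colorings with few colors [15]. We include the greedy argument.

**Theorem 12.** *Unless the ETH fails, PHR cannot be solved in $2^{o(n^2)}$ time.*

*Proof.* Let $G=G(\Phi,2)$ have $N=O(m)$ vertices. Put $\Delta=30$ and $t=\lceil\sqrt N\rceil$. Color the vertices one at a time. When coloring $v$, avoid

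- the colors of vertices at distance at most 2 from $v$,
- the colors that are already used $t$ times, and
- for each colored neighbor $u$ of $v$, the colors on the neighbors of all vertices with the same color as $u$.

These rules exclude at most $\Delta^2+t+\Delta^2t$ colors. The first rule ensures that the coloring is proper and that the newly completed edges at $v$ receive distinct pairs. The third ensures that these pairs have not been used before.

We obtain, in polynomial time, a harmonious map $\varphi$ with $n=O(\sqrt m)$ values. By Claim 10.2 and Lemmas 6 and 11, the hypergraph $\varphi(T(G))$ is pseudometric if and only if $\Phi$ is satisfiable. An algorithm for PHR running in $2^{o(n^2)}$ time would thus decide $\Phi$ in $2^{o(m)}$ time. ∎

### 6.2 Metric hypergraphs and families of lines

For MHR and MLR, a new triangle could receive the distances $2,2,4$ and become collinear. We therefore need a faithful map, which we construct in two steps. First, we give each vertex an address so that adjacent vertices have almost the same address. Second, we turn the addresses into points such that edges can form a triangle only if their addresses almost agree.

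An *address* is an element of $[Q]^k$, and its entries are called *digits*. The *distance* between two addresses is the number of positions in which they differ. Throughout, $k$ is a constant. The first step uses the routing argument of Beneš [4].

**Lemma 13.** *Consider a multiset of requests, each with a source and a target in $[Q]^k$. Suppose that each address is the source of at most $c$ requests and the target of at most $c$ requests. In polynomial time, one can assign to each request a route $r_0,\dots,r_{2k-1}$ from its source to its target such that*

1. *consecutive addresses of a route have distance at most 1, and*
2. *for each $t$, each address is the entry $r_t$ of at most $c$ routes.*

*Proof.* We use induction on $k$. For $k=1$, each route consists of its source and its target.

For $k>1$, form a bipartite multigraph with a copy of $[Q]^{k-1}$ on each side. Each request contributes an edge from the last $k-1$ digits of its source to the last $k-1$ digits of its target. The maximum degree is at most $cQ$. By Kőnig's theorem, we can properly color the edges with $cQ$ colors in polynomial time. Split the colors into $Q$ groups of size $c$.

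The requests of group $q$, restricted to their last $k-1$ digits, satisfy the hypothesis with the same $c$. Route such a request as follows. First, set its first digit to $q$. Then follow the $2k-3$ steps given by induction on the remaining digits. Finally, set the first digit to that of the target.

Property (1) is clear. Property (2) holds for $t=0$ and $t=2k-1$ by assumption. At all other times, different groups have different first digits, so it follows by induction. ∎

**Lemma 14.** *Fix integers $k\ge3$, $\Delta$, and $C$. Let $G$ be a graph of maximum degree at most $\Delta$, and let $\alpha\colon V(G)\to[Q]^k$. Suppose that adjacent vertices have addresses at distance at most 1 and that each address is used by at most $C$ vertices. Then a faithful map with $O(Q^{k/2+4})$ values can be computed in time polynomial in $Q$ and the size of $G$.*

*Proof.* Let $M$ be the least positive integer with $M^{2k-2}\ge kQ$. The squared Euclidean norms of the vectors in $[M]^k$ take at most $kM^2$ values. Hence there is a set $S\subseteq[M]^k$ of at least $M^{k-2}/k$ vectors of equal norm. Since $|[M]^k\times S|\ge Q$, we can fix an injection
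$$[Q]\to[M]^k\times S,\qquad q\mapsto(x(q),s(q)).$$

Compute two greedy colorings of $V(G)$. The first, $\gamma$, is a proper coloring of $G$ with colors $0,\dots,\Delta$. The second, $\chi$, gives different colors to any two distinct vertices whose addresses have distance at most 3. It needs at most $C\binom k3Q^3$ colors.

For $j\in[k]$, let $\alpha_j(v)$ be the $j$th digit of $\alpha(v)$. Define
$$\psi_j(v)=x(\alpha_j(v))+\gamma(v)\,s(\alpha_j(v)),\qquad \varphi(v)=\bigl(\gamma(v),\psi_1(v),\dots,\psi_k(v),\chi(v)\bigr).$$
Each $\psi_j(v)$ lies in $[(\Delta+1)M]^k$. The number of values of $\varphi$ is therefore
$$O\bigl(M^{k^2}Q^3\bigr)=O\bigl(Q^{k^2/(2k-2)+3}\bigr)=O\bigl(Q^{k/2+4}\bigr).$$

Call an edge $e=uv$ *steady* at position $j$ if $\alpha_j(u)=\alpha_j(v)$. In this case, denote the common digit by $q_e$. We then have
$$\psi_j(v)-\psi_j(u)=(\gamma(v)-\gamma(u))\,s(q_e).\tag{1}$$
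Every edge is steady at all positions but at most one.

**Claim 14.1.** *The map $\varphi$ is harmonious.*

Adjacent vertices differ in $\gamma$. Let $e=uv$ and $f=u'v'$ be edges with $\varphi(u)=\varphi(u')$ and $\varphi(v)=\varphi(v')$. Consider a position $j$ at which both are steady. By (1), we have $s(q_e)=s(q_f)$. The equality $\psi_j(u)=\psi_j(u')$ then gives $x(q_e)=x(q_f)$, so $q_e=q_f$.

It follows that $\alpha(u)$ and $\alpha(u')$ have distance at most 2. Since $\chi(u)=\chi(u')$, we get $u=u'$. In the same way, $v=v'$.

**Claim 14.2.** *Every triangle of $\varphi(G)$ is the image of a triangle of $G$.*

Let $A_1,A_2,A_3$ form a triangle of $\varphi(G)$. Their $\gamma$-components are distinct, say $\gamma_1<\gamma_2<\gamma_3$. Let $e,f,g$ be the edges of $G$ mapped to $A_1A_2$, $A_2A_3$, and $A_1A_3$, respectively.

Consider a position $j$ at which all three edges are steady. By (1),
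$$(\gamma_3-\gamma_1)\,s(q_g)=(\gamma_2-\gamma_1)\,s(q_e)+(\gamma_3-\gamma_2)\,s(q_f).$$
So $s(q_g)$ is a convex combination of $s(q_e)$ and $s(q_f)$ with positive coefficients. The three vectors have equal Euclidean norm, so they are equal by strict convexity. Comparing the $\psi_j$-components at $A_1$ and at $A_2$ now gives $x(q_g)=x(q_e)=x(q_f)$. Hence $q_e=q_f=q_g$.

Thus the addresses of all endpoints of $e,f,g$ agree outside a set of at most three positions. By the choice of $\chi$, any two of these endpoints with the same image are the same vertex. So $e,f,g$ form a triangle of $G$.

The two claims show that $\varphi$ is faithful. All steps take polynomial time. ∎

We can now combine the two steps.

**Theorem 15.** *Unless the ETH fails, neither MHR nor MLR can be solved in $2^{O(n^{2-\varepsilon})}$ time for any $\varepsilon>0$. This holds even if every yes-instance is promised to be realized by distances in $\{2,3,4\}$.*

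*Proof.* We may assume that $\varepsilon<1$. Fix $k\ge3$ with $(1/2+4/k)(2-\varepsilon)<1$. Given $\Phi$, put $Q=\lceil m^{1/k}\rceil$ and $G=G(\Phi,2k-2)$. Assign distinct addresses in $[Q]^k$ to the clauses.

Regard each wire as a request from the address of its first clause to the address of its last clause. At most three wires start at each clause, and at most three end there. Apply Lemma 13 with $c=3$, and define $\alpha$ as follows.

- The vertices of a clause triangle receive the address of the clause.
- The vertex $w_t$ of a wire receives the entry $r_t$ of the route of that wire.
- The private vertices of a gadget receive the address of its center.

Consecutive vertices of a wire have addresses at distance at most 1. A private vertex is adjacent only to private vertices of its own gadget, to the center, and to the two wire neighbors of the center. Hence all adjacent vertices have addresses at distance at most 1.

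Each address is used by at most three clause vertices and at most $3(2k-2)$ vertices $w_t$. The gadget centers of a wire have the addresses $r_0,\dots,r_{2k-1}$, so each address is used by at most $4\cdot3\cdot2k$ private vertices. In total, at most $30k$ vertices share an address.

Lemma 14 now yields a faithful map $\varphi$. The graph $G'=\varphi(G)$ has
$$n=O\bigl(Q^{k/2+4}\bigr)=O\bigl(m^{1/2+4/k}\bigr)$$
vertices. By Lemma 11 and Claim 10.2, $G'$ is $K_4$-free, and $T(G')$ has a selection if and only if $\Phi$ is satisfiable.

By Proposition 8, the instance $T(G')$ of MHR and the instance $\mathcal L(T(G'))$ of MLR are both equivalent to $\Phi$, and they satisfy the promise. Both are computed in polynomial time. Since $n^{2-\varepsilon}=o(m)$, an algorithm with the stated running time would decide $\Phi$ in $2^{o(m)}$ time, contradicting the ETH. ∎

## 7 Conclusion

We showed that recognizing metric hypergraphs and recognizing families of metric lines are NP-complete, which answers Problems 25 and 27 of Chvátal [8]. Under the ETH, the best possible running time for both problems is $2^{n^{2\pm o(1)}}$. For pseudometric hypergraphs, it is $2^{\Theta(n^2)}$.

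Several questions remain. The first is whether MHR can be solved in $2^{o(n^2)}$ time. Our lower bound does not exclude this, because avoiding new triangles costs extra vertices. The second concerns hypergraphs in which any two triples share at most one vertex. These are always pseudometric, so hardness of MHR on them would have to come from the linear program of Lemma 1. Finally, our results do not settle the recognition of *graphic* hypergraphs, where the metric must be the shortest-path metric of an unweighted graph on the same vertex set.
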